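\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{exs}[thm]{Examples}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\title{Ascending G-biliaison of ladder Pfaffian schemes with arbitrary entries}
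\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:} Consider pfaffians of mixed size in a ladder of a homogeneous skew-symmetric matrix of polynomials, and suppose that they cut out a scheme of the expected codimension. We prove that this scheme is obtained from a linear variety by elementary biliaisons of height one. If the scheme is generically Gorenstein, for instance reduced, these can be chosen to be G-biliaisons. An example shows that the last hypothesis cannot be omitted. The theorem holds more generally for all Schubert rank conditions, on skew-symmetric as well as on ordinary matrices.

\section*{Introduction}

By a theorem of Gaeta, an arithmetically Cohen-Macaulay scheme of codimension two is linked in finitely many steps to a complete intersection. Kleppe, Migliore, Mir\'o-Roig, Nagel and Peterson \cite{KMMNP} showed that standard determinantal schemes of any codimension are glicci, that is, in the Gorenstein liaison class of a complete intersection. Hartshorne \cite{Ha} proved the stronger statement that they are obtained from a linear variety by \emph{ascending} G-biliaisons. This is a real strengthening. All zero-dimensional subschemes of projective space are glicci by recent work of Somasundaram \cite{So}, whereas $56$ or more general points of $\PP^3$ admit no strictly descending elementary biliaison \cite[Theorem 7.4]{HSS}.

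Later work on G-biliaison has gone in two directions. In the first, the entries of the matrix are arbitrary forms and there is a single rank condition. Gorla treated minors of a fixed size in \cite{Go3} and symmetric matrices in \cite{Go1}. For submaximal pfaffians see \cite[Theorem 6.3]{MN}. In the second, there are many rank conditions and the entries are indeterminates. This includes mixed ladder determinantal varieties \cite{Go2}, Schubert determinantal ideals \cite{KR}, and homogeneous Kazhdan-Lusztig ideals of type A \cite{Ne}. It also includes the result closest to ours, due to De Negri and Gorla \cite[Theorem 2.3]{DG}: the ladder pfaffian varieties of a skew-symmetric matrix of indeterminates are obtained from linear varieties by ascending G-biliaisons.

Here we allow arbitrary entries and many rank conditions at the same time. Our main result is that the theorem of De Negri and Gorla holds for every homogeneous skew-symmetric matrix, provided that the scheme has the expected codimension and is generically Gorenstein. The entries need not be general, and they may be zero or constant. All the biliaisons have height one, and the characteristic is arbitrary. The ladder may be replaced by the rank conditions of any skew-symmetric matrix Schubert variety, or of any ordinary one. Without the generically Gorenstein hypothesis we still get biliaisons on arithmetically Cohen-Macaulay schemes, but we show that the statement about G-biliaisons becomes false.

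One cannot simply specialize the biliaisons of \cite{DG}. Already for one pfaffian of size four they lead to the ideal $(x_{23})$, which may specialize to zero. For a single rank condition such accidents are avoided by general row and column operations, but a ladder with many corners admits few of these. We keep the rank conditions fixed instead, and we replace one row of the matrix by a general row of degree one less. The biliaison takes place on the scheme swept out by the pencil joining the two rows.

In Section 1 we introduce the schemes under study. Proposition~\ref{border} shows that ladder pfaffian schemes are defined by Schubert conditions on a larger matrix, and Proposition~\ref{tight} describes a slightly wider class which is suited to induction. Section 2 is devoted to linkage. The main result is Theorem~\ref{main}, and Proposition~\ref{sharp} gives the counterexample.

\section{Pfaffian ideals of homogeneous matrices and ladder pfaffian schemes}

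We work over an algebraically closed field $K$. Let $R=K[z_0,\ldots,z_r]$ be the coordinate ring of $\PP^r$ and $\fm=(z_0,\ldots,z_r)$. An ideal is called Cohen-Macaulay, or Gorenstein, if its quotient ring is. It is \emph{generically Gorenstein} if it is Gorenstein at each of its minimal primes.

Skew-symmetric matrices have zero diagonal. A \emph{pfaffian} of such a matrix is the pfaffian of one of its principal submatrices. We let $X=(x_{ij})$ be the $n\times n$ skew-symmetric matrix of indeterminates, and we set $P=K[X]$.

\begin{defn}\label{homog}
A \emph{homogeneous} skew-symmetric matrix is an $n\times n$ skew-symmetric matrix $A=(A_{ij})$ over $R$, together with numbers $d_1,\ldots,d_n$, all in $\ZZ$ or all in $\ZZ+\frac12$, such that $A_{ij}\in R_{d_i+d_j}$. The $d_i$ may be negative.

Given $A$, we grade $P$ by $\deg x_{ij}=d_i+d_j$. Then the substitution $P\to R$, $X\mapsto A$, preserves degrees. For an ideal $\fa\subseteq P$ we write $\fa(A)$ for its extension to $R$. We denote by $A(0)$ the reduction of $A$ modulo $\fm$.
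\end{defn}

\begin{defn}\label{ladder}
As in \cite{DG}, a ladder $\mathcal Y$ is given by distinct upper corners $(a_1,b_1),\ldots,(a_s,b_s)$ with $a_1\leq\ldots\leq a_s$, $b_1\leq\ldots\leq b_s$ and $1\leq a_k<b_k\leq n$. Let $X_k$ be the principal submatrix of $X$ on the indices $a_k,\ldots,b_k$. For a vector $t=(t_1,\ldots,t_s)$ of positive integers, set
$$I_{2t}(Y)=I_{2t_1}(X_1)+\ldots+I_{2t_s}(X_s)\subseteq P,$$
where $I_{2t_k}$ denotes the ideal of pfaffians of size $2t_k$. A \emph{ladder pfaffian scheme} is a nonempty subscheme of $\PP^r$ defined by an ideal $I_{2t}(Y)(A)$, where $A$ is homogeneous and $\hgt I_{2t}(Y)(A)=\hgt I_{2t}(Y)$.
\end{defn}

The ladder pfaffian varieties of \cite{DG} are the case $A=X$, $d_i=\frac12$. After discarding redundant corners, we may assume that the sequences $a_k+t_k-1$ and $b_k-t_k+1$ are strictly increasing, and that $a_k+t_k-1<b_k-t_k+1$ for all $k$ \cite[Remarks 1.5]{DG}. By \cite[Propositions 1.9 and 1.10]{DG} the ideal $I_{2t}(Y)$ is prime, and
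\begin{equation}\label{height}
\hgt I_{2t}(Y)=\#\{(i,j)\mid a_k+t_k-1\leq i<j\leq b_k-t_k+1\mbox{ for some }k\}.
\end{equation}

\begin{defn}
The group $B_n$ of invertible lower triangular matrices over $K$ acts on skew-symmetric matrices by $C\mapsto \gamma C\gamma^T$. A \emph{Schubert ideal} is a $B_n$-stable prime ideal of $P$.
\end{defn}

We need the following description of these ideals. For the orbits see also \cite{Ch}. We write $C_{[i][j]}$ for the submatrix of $C$ on the first $i$ rows and the first $j$ columns.

\begin{thm}[Marberg and Pawlowski \cite{MP}]\label{MP}
The group $B_n$ has finitely many orbits on skew-symmetric matrices. The closure of the orbit of $C$ is the skew-symmetric matrix Schubert variety
$$\{C'\mid \rk C'_{[i][j]}\leq \rk C_{[i][j]}\mbox{ for all }i,j\}.$$
Its prime ideal is generated by pfaffians of $X$. This ideal has an initial ideal which is the Stanley-Reisner ideal of a shellable complex, hence it is Cohen-Macaulay.
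\end{thm}

\begin{rmks}\label{schub}
Let $\fp$ be a Schubert ideal.
\begin{enumerate}
\item Since there are finitely many orbits, $\fp$ is the ideal of an orbit closure. So it is Cohen-Macaulay and generated by pfaffians. In particular it is homogeneous for every grading as in Definition~\ref{homog}.
\item Let $Q\subseteq P$ be the polynomial ring on the entries outside the $i$-th row and column. Then $\fp\cap Q$ is prime and $B_{n-1}$-stable, so it is a Schubert ideal of $Q$.
\item Suppose that $\fp$ vanishes at an invertible matrix. The first $j$ columns of that matrix have rank $j$ for every $j$. So the rank conditions which involve the last row or column are vacuous, and $\fp=(\fp\cap Q)P$, where $Q$ is as in (2) with $i=n$.
\end{enumerate}
\end{rmks}

Because constant entries are allowed, every ladder can be turned into a Schubert condition by bordering the matrix.

\begin{prop}\label{border}
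Let $A$ be homogeneous, and let $\mathcal Y$ and $t$ be as above. There are a homogeneous skew-symmetric matrix $\widehat A$ and a Schubert ideal $\fp$ such that $\fp(\widehat A)=I_{2t}(Y)(A)$ and $\hgt\fp=\hgt I_{2t}(Y)$.
\end{prop}

\begin{proof}
For each $i<a_s$ add a new index $i'$ with $d_{i'}=-d_i$. Extend $A$ to $\widehat A$ by setting $\widehat A_{ii'}=1=-\widehat A_{i'i}$, all other new entries being zero. The sets
$$S_k=\{1,\ldots,b_k\}\cup\{i'\mid i<a_k\}$$
increase strictly with $k$. Order the indices so that each $S_k$ is an initial segment. Let $\fp$ be the pfaffian ideal of the ladder with upper corners $(1,b_k+a_k-1)$ and with vector $\hat t_k=t_k+a_k-1$. It is prime, and it has the same height as $I_{2t}(Y)$ by (\ref{height}). It is a Schubert ideal, since the ideal of pfaffians of a given size of a leading principal submatrix is stable under the lower triangular group.

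In the principal submatrix of $\widehat A$ on $S_k$, use row and column $i'$ to clear the other entries of row and column $i$, for each $i<a_k$. The result is the direct sum of the submatrix of $A$ on $a_k,\ldots,b_k$ and of $a_k-1$ invertible blocks of size two. Hence its $2\hat t_k$-pfaffians generate $I_{2t_k}(X_k)(A)$.
\end{proof}

We will use the following standard fact repeatedly.

\begin{lemma}\label{spec}
Let $S\to S'$ be a local homomorphism of regular local rings, and let $\fa\subseteq S$ be a Cohen-Macaulay ideal of height $c$. Then $\hgt\fa S'\leq c$. If equality holds, a free resolution of $S/\fa$ remains acyclic after tensoring with $S'$. In this case $\fa S'$ is Cohen-Macaulay, and it is Gorenstein if and only if $\fa$ is.
\end{lemma}

\begin{proof}
See \cite[Theorem 3.5]{BV}. The last assertion holds because a minimal resolution remains minimal.
\end{proof}

In the course of the induction some equations become linear, and we then pass to the linear span of the scheme. The next definition keeps track of the equations that disappear in this way.

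\begin{defn}\label{deftight}
Let $\fp$ be a Schubert ideal and let $A$ be a homogeneous matrix such that $I=\fp(A)$ is a proper ideal. Let $\fn\subseteq P$ be the ideal of the point $A(0)$. It is the preimage of $\fm$, so it is homogeneous and contains $\fp$. Let $E\subseteq\fn/\fn^2$ be the vector space spanned by the classes of the homogeneous elements of $\fp$ of degree at most $1$. We call the pair $(\fp,A)$ \emph{tight} if
$$\hgt I-\dim_K I_1=\hgt\fp-\dim_K E.$$
\end{defn}

The left hand side is the codimension of the scheme in its linear span. Since $P/\fn=K$ is concentrated in degree zero, a basis of $E$ can be chosen among the classes of the elements of degree at most $1$ of any homogeneous generating set of $\fp$.

\begin{prop}\label{tight}
Let $\fp$, $A$ and $I$ be as in Definition~\ref{deftight}.
\begin{enumerate}
\item If $(\fp,A)$ is tight, then $I$ is Cohen-Macaulay, and the reduction of $A$ to the polynomial ring $R/(I_1)$ again forms a tight pair with $\fp$.
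\item Let $\Delta_1,\ldots,\Delta_k\in\fp$, $k\geq0$, be homogeneous of degree at most $1$. Suppose that they vanish on $A$, that their classes in $\fn/\fn^2$ are linearly independent, and that $\hgt I=\hgt\fp-k$. Then $(\fp,A)$ is tight.
\end{enumerate}
\end{prop}

\begin{proof}
Lift a basis of $E$ to homogeneous elements of $\fp$ of degree at most $1$, and let $S$ be the quotient of $P_\fn$ by them. Then $S$ is regular, and $\fp S$ is Cohen-Macaulay of height $\hgt\fp-\dim E$. These elements map to zero in $R/(I_1)$. Lemma~\ref{spec}, applied to $S\to(R/(I_1))_\fm$, gives
\begin{equation}\label{ineq}
\hgt I-\dim I_1\leq\hgt\fp-\dim E,
\end{equation}
and shows that $I$ is Cohen-Macaulay if equality holds. Neither side of (\ref{ineq}) changes under reduction modulo $(I_1)$. This proves (1).

In (2), the map $\fn/\fn^2\to\fm/\fm^2=R_1$ sends $E$ onto $I_1$ and kills the classes of $\Delta_1,\ldots,\Delta_k$. So $\dim E\geq k+\dim I_1$. Together with $\hgt I=\hgt\fp-k$, this gives the inequality opposite to (\ref{ineq}).
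\end{proof}

\begin{exs}\label{exs}
\begin{enumerate}
\item If $\fp(A)$ is a proper ideal of the same height as $\fp$, then $(\fp,A)$ is tight. This is the case $k=0$ of Proposition~\ref{tight} (2). By Proposition~\ref{border}, every ladder pfaffian scheme comes from a tight pair.

\item Let $Z$ be a $p\times p$ matrix of indeterminates and let $\sigma$ be a permutation matrix of the same size. The Schubert determinantal ideal $I_\sigma$ is generated by the minors of size $\rk\sigma_{[i][j]}+1$ of $Z_{[i][j]}$, for all $i,j$. It is prime, and its height is the length $\ell(\sigma)$ of the permutation \cite{Fu}. Write
$$X=\begin{pmatrix}X'&Z\\-Z^T&X''\end{pmatrix}$$
and let $\fp$ be generated by $I_\sigma$ and by the entries of $X'$. This is a Schubert ideal of height $\ell(\sigma)+\binom p2$.

Let $M$ be a $p\times p$ matrix with $M_{ij}\in R_{\alpha_i+\beta_j}$ for some integers $\alpha_i,\beta_j$. Suppose that $I_\sigma(M)$ is a proper ideal of height $\ell(\sigma)$. After subtracting a constant from the $\alpha_i$ and adding it to the $\beta_j$, we have $\alpha_i\leq0$ for all $i$. Let $A$ be obtained from $X$ by setting $X'=X''=0$ and $Z=M$, with $d=(\alpha,\beta)$. Then $\fp(A)=I_\sigma(M)$. The pair $(\fp,A)$ is tight, by Proposition~\ref{tight} (2) applied to the $\binom p2$ indeterminates of $X'$.
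\end{enumerate}
\end{exs}

\section{Linkage of ladder pfaffian schemes}

In this section we prove the main theorem and show that its hypothesis is needed. We use the algebraic form of Hartshorne's definition of biliaison, see \cite{Ha} and \cite{GMN}.

\begin{defn}
Let $I,I'\subseteq R$ be homogeneous unmixed ideals of height $c\leq r$. We say that $I$ is obtained from $I'$ by an \emph{elementary biliaison of height $h$} if there is a homogeneous Cohen-Macaulay ideal $\fw\subseteq I\cap I'$ of height $c-1$ such that
$$I/\fw\cong(I'/\fw)(-h)$$
as graded $R$-modules. It is an \emph{elementary G-biliaison} if $\fw$ is generically Gorenstein. We call it \emph{ascending} if $h>0$.
\end{defn}

The same terms are used for the corresponding schemes $V$, $V'$ and $W$. Comparing Hilbert series gives
\begin{equation}\label{degree}
\deg V=\deg V'+h\deg W.
\end{equation}

The first lemma produces all our biliaisons, and it does not involve pfaffians. Let $T=R[w_1,\ldots,w_m]$. We give $T$ two gradings. The \emph{degree} extends that of $R$, with $\deg w_j=\delta_j\geq1$. The \emph{order} is $0$ on $R$ and $1$ on each $w_j$. For an ideal $\fP\subseteq T$ and a vector $f=(f_1,\ldots,f_m)$, we write $\fP(f)$ for the ideal obtained by substituting $f_j$ for $w_j$.

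\begin{lemma}\label{pencil}
Let $\fP\subseteq T$ be a bihomogeneous ideal of height $c$, where $1\leq c\leq r$. Suppose that $T/\fP$ has a bigraded free resolution
$$0\longrightarrow F_c\longrightarrow\cdots\longrightarrow F_1\longrightarrow F_0=T$$
in which the generators of $F_1$ have order at most $1$ and those of $F_c$ have order at least $1$. Let $f\in\bigoplus_jR_{\delta_j}$ be such that $I=\fP(f)$ has height $c$. Let $g\in\bigoplus_jR_{\delta_j-1}$ be general, and suppose that $I'=\fP(g)$ is a proper ideal.

Then $I$ and $I'$ are Cohen-Macaulay of height $c$, and $I$ is obtained from $I'$ by an elementary biliaison of height $1$. If $I$ is generically Gorenstein, then so is $I'$, and the biliaison is a G-biliaison.
\end{lemma}

\begin{proof}
The ideal $\fP$ is Cohen-Macaulay, and so is $I$ by Lemma~\ref{spec}. Let $\lambda,\mu$ be coordinates on $\PP^1$, and let
$$\tW\subseteq\PP^1_R=\Aff^{r+1}\times\PP^1$$
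be the subscheme defined by $\fP(\lambda f+\mu g)$. Its fibres over $\mu=0$ and over $\lambda=0$ are $\Spec R/I$ and $\Spec R/I'$ respectively. If we set $\deg\lambda=0$ and $\deg\mu=1$, then the substitution $w\mapsto\lambda f+\mu g$ preserves degrees.

\smallskip
\emph{Step 1: codimensions.} Let $N\subseteq\Spec T=\Aff^{r+1}\times\Aff^m$ be a closed set of codimension at least $k$, where $k\leq r+1$. We claim that for general $g$ the sets
$$\{z\mid(z,g(z))\in N\}\quad\mbox{and}\quad\{(z,\lambda)\mid(z,\lambda f(z)+g(z))\in N\}$$
have codimension at least $k$ in $\Aff^{r+1}$ and in $\Aff^{r+2}$. For $z\neq0$ the evaluation $g\mapsto g(z)$ is onto $K^m$, because $\delta_j-1\geq0$. So the maps $(g,z)\mapsto(z,g(z))$ and $(g,z,\lambda)\mapsto(z,\lambda f(z)+g(z))$ are smooth where $z\neq0$. There the preimages of $N$ have codimension at least $k$, and so do their fibres over a general $g$. The locus $z=0$ has codimension $r+1$, and the claim follows.

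Apply the claim to the zero set of $\fP$. By Lemma~\ref{spec}, $I'$ is Cohen-Macaulay of height $c$. Moreover $\tW$ has codimension at least $c$ in the chart $\mu\neq0$, and its fibre over $\mu=0$ has codimension $c+1$ in $\PP^1_R$. By Lemma~\ref{spec} again, $\tW$ is Cohen-Macaulay of pure codimension $c$, and $F_\bullet$ induces a resolution
$$0\longrightarrow\F_c\longrightarrow\cdots\longrightarrow\F_1\longrightarrow\F_0=\OO_{\PP^1_R}\longrightarrow\OO_{\tW}\longrightarrow0.$$
Here $\F_j$ has one summand $\OO(-\alpha)$ for each generator of $F_j$ of order $\alpha$.

\smallskip
\emph{Step 2: the ideal $\fw$.} We push this resolution forward to $\Spec R$, as in Kempf's method for computing syzygies \cite[Chapter 5]{We}. The \v{C}ech complex of the standard cover of $\PP^1_R$ gives an exact triangle
$$H^0(\F_\bullet)\longrightarrow\mathbf R\Gamma(\OO_{\tW})\longrightarrow H^1(\F_\bullet)[-1]\longrightarrow,$$
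where cohomology is taken term by term at the two ends. These are bounded complexes of free $R$-modules of finite rank. Taking a mapping cone, we see that $\mathbf R\Gamma(\OO_{\tW})$ is represented by a complex of free modules $G_\bullet$ with
$$G_j=H^0(\F_j)\oplus H^1(\F_{j+1}).$$
We have $H^1(\F_0)=0$. The hypothesis on $F_1$ gives $H^1(\F_1)=0$, and the hypothesis on $F_c$ gives $H^0(\F_c)=0$. Therefore $G_0=H^0(\F_0)=R$, and $G_j=0$ unless $0\leq j\leq c-1$. Since a sheaf has no cohomology in negative degrees, $G_\bullet$ is a free resolution of $H^0(\OO_{\tW})$.

So the natural map $R\to H^0(\OO_{\tW})$ is onto. Its kernel $\fw$ is homogeneous, and $R/\fw$ has projective dimension at most $c-1$. Restricting to the two fibres shows that $\fw\subseteq I\cap I'$. The zero set of $\fw$ is the image of $\tW$, which has dimension at most $r+2-c$. Hence $\fw$ is Cohen-Macaulay of height $c-1$.

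\smallskip
\emph{Step 3: the biliaison.} Neither of the two fibres contains a component of $\tW$. As $\tW$ is Cohen-Macaulay, multiplication by $\mu$ and multiplication by $\lambda$ are injective maps $\OO_{\tW}(-1)\to\OO_{\tW}$. Their cokernels are the structure sheaves of the fibres. Set $L=H^0(\OO_{\tW}(-1))$, graded by degree. Taking global sections gives exact sequences of graded modules
$$0\longrightarrow L(-1)\stackrel{\mu}{\longrightarrow}R/\fw\longrightarrow R/I,\qquad
0\longrightarrow L\stackrel{\lambda}{\longrightarrow}R/\fw\longrightarrow R/I'.$$
Therefore $I/\fw\cong(I'/\fw)(-1)$.

\smallskip
\emph{Step 4: the Gorenstein condition.} Suppose that $I$ is generically Gorenstein, and let $N$ be the non-Gorenstein locus of $T/\fP$. It is closed and defined by a homogeneous ideal. Since $T$ is positively graded, each component of $N$ contains the origin. The graph of $f$ is isomorphic to $\Aff^{r+1}$, contains the origin, and is cut out by the $m$ equations $w_j=f_j$. A component of $N$ of codimension $c$ would thus meet the graph in a set of codimension at most $c$ in the graph. By Lemma~\ref{spec}, $I$ would fail to be Gorenstein at one of its minimal primes. Hence $N$ has codimension at least $c+1$.

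Apply the claim of Step 1 to $N$, with $k=c+1$. By Lemma~\ref{spec}, $I'$ is generically Gorenstein. So is $\tW$, whose generic points lie in the chart $\mu\neq0$. Finally, let $\fr$ be a minimal prime of $\fw$. It does not contain $I$, so the base change of $\tW$ to $R_\fr$ does not meet $\mu=0$. This base change is therefore affine, and it equals $\Spec(R/\fw)_\fr$. Thus the Artinian ring $(R/\fw)_\fr$ is the local ring of $\tW$ at a generic point, and it is Gorenstein.
\end{proof}

The correspondence between biliaisons and equations which are linear in one variable is the theme of \cite{KR}. In the next lemma the variables $w_j$ are the entries of one row of $X$. The way in which the height is controlled when this row is made generic is in the spirit of the generalized principal ideal theorem of \cite{EE}.

\begin{lemma}\label{step}
Let $(\fp,A)$ be a tight pair. Suppose that $I=\fp(A)$ contains no nonzero linear form and has height $c$, where $1\leq c\leq r$. Then $I$ is obtained by an elementary biliaison of height $1$ from the ideal $I'$ of another tight pair. If $I$ is generically Gorenstein, then one can choose $I'$ generically Gorenstein and the biliaison to be a G-biliaison.
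\end{lemma}

\begin{proof}
Among all tight pairs with ideal $I$, choose one for which the size $n$ of the matrix is minimal. Let $e=\dim E$, so that $c=\hgt\fp-e$. Notice that every homogeneous element of $\fp$ of degree at most $1$ vanishes on $A$.

\smallskip
\emph{Step 1: a row without units.} Since $I$ is proper, $\fp$ vanishes at $A(0)$. Suppose that $A(0)$ is invertible. By Remarks~\ref{schub}, $\fp$ is extended from a Schubert ideal $\fq$ of the matrix without its last row and column. Lift a basis of $E$ to pfaffians in $\fq$. By Proposition~\ref{tight} (2), $\fq$ and the corresponding submatrix of $A$ form a tight pair with ideal $I$. This contradicts the minimality of $n$.

So $A(0)$ is singular. Its $(j,k)$ entry vanishes unless $d_j+d_k=0$. Hence its kernel contains a nonzero vector $\kappa$ such that $d_j$ is constant on the support of $\kappa$. Let $i$ be the last index in this support, and let $\gamma\in B_n$ be the identity matrix with its $i$-th row replaced by $\kappa$. Then $\gamma$ acts on $P$ by a graded automorphism which preserves $\fp$. So replacing $A$ by $\gamma A\gamma^T$ affects neither $I$ nor tightness. We may thus assume that the $i$-th row of $A(0)$ is zero.

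\smallskip
\emph{Step 2: removing the equations of low degree.} Write $P=Q[v_1,\ldots,v_{n-1}]$, where the $v_j$ are the indeterminates in the $i$-th row of $X$. Let $\fq=\fp\cap Q$. Besides the degree, $P$ has a grading by order, in which $Q$ has order $0$ and each $v_j$ has order $1$. Every pfaffian is bihomogeneous of order $0$ or $1$. By Step 1 we have $\fn=(\fn\cap Q)P+(v_1,\ldots,v_{n-1})$.

Choose pfaffians $\Delta_1,\ldots,\Delta_e\in\fp$ of degree at most $1$ whose classes are a basis of $E$. Number them so that the first $e_0$ have order $0$ and the others have order $1$. Let $\bar Q$ be obtained from $Q/(\Delta_1,\ldots,\Delta_{e_0})$ by inverting the homogeneous elements of $Q$ which are not in $\fn$. These elements have degree zero, and their values on $A$ are nonzero constants. Set
$$\bar P=\bar Q[v_1,\ldots,v_{n-1}]/(\Delta_{e_0+1},\ldots,\Delta_e).$$
The substitution $X\mapsto A$ factors through $\bar P$.

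The pfaffians $\Delta_{e_0+1},\ldots,\Delta_e$ are linear forms in the $v_j$ with independent classes in $\fn/\fn^2$. So their matrix of coefficients has a maximal minor which is not in $\fn$. This minor is homogeneous, hence a unit in $\bar Q$. It follows that $\bar P$ is a polynomial ring over $\bar Q$ on some of the $v_j$, which we rename $w_1,\ldots,w_l$.

The ideal $\fn\bar P$ is the unique maximal bihomogeneous ideal of $\bar P$. The localization of $\bar P$ at it is the regular local ring $P_\fn/(\Delta_1,\ldots,\Delta_e)$, in which $\fp$ generates a Cohen-Macaulay ideal of height $c$. So the minimal bigraded free resolution $\bar F_\bullet$ of $\bar P/\fp\bar P$ has length $c$ (see \cite[Section 1.5]{BH} for minimal resolutions over such rings). All generators of the $\bar F_j$ have nonnegative order, and those of $\bar F_1$ have order at most $1$.

We claim that $\bar F_c$ has no generator of order $0$. The part of order $0$ of $\bar F_\bullet$ is the minimal free resolution of $\bar Q/\fq\bar Q$ over $\bar Q$. By Remarks~\ref{schub} the ideal $\fq$ is Cohen-Macaulay, so this resolution has length $\hgt\fq-e_0$. If the claim fails, then $\hgt\fq-e_0=c$. The primes $\fq\bar P\subseteq\fp\bar P$ then have the same height, so they are equal. Hence $I=\fq(A^-)$, where $A^-$ is $A$ without its $i$-th row and column. The pair $(\fq,A^-)$ is tight, by Proposition~\ref{tight} (2) applied to $\Delta_1,\ldots,\Delta_{e_0}$. This again contradicts the minimality of $n$, and the claim is proved.

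\smallskip
\emph{Step 3: lowering the row.} Let $\delta_j=\deg w_j$, and let $f_j\in\fm$ be the entry of $A$ corresponding to $w_j$. Number the variables so that $\delta_j\geq1$ exactly for $j\leq m$. Then $f_j=0$ for $j>m$. Let $T=R[w_1,\ldots,w_m]$. Consider the bigraded homomorphism $\bar P\to T$ which is given by $A$ on $\bar Q$, fixes $w_1,\ldots,w_m$, and sends the other $w_j$ to zero. Let $\fP=\fp T$, so that $\fP(f)=I$.

The ring $R/I$ is the quotient of $T/\fP$ by the $m$ homogeneous elements $w_j-f_j$ of positive degree. So $\dim T/\fP\leq\dim R/I+m$, that is, $\hgt\fP\geq c$. Apply Lemma~\ref{spec} at the maximal homogeneous ideal of $T$. It shows that $\hgt\fP=c$ and that $\bar F_\bullet\otimes T$ resolves $T/\fP$. By Step 2, this resolution is as required in Lemma~\ref{pencil}.

Let $g\in\bigoplus_{j\leq m}R_{\delta_j-1}$ be general. Let $A'$ be the image of $X$ under the composite $P\to\bar P\to T\to R$, where the last map is $w\mapsto g$. This composite sends an element of degree $\delta$ and order $\alpha$ to a form of degree $\delta-\alpha$. Thus $A'$ is homogeneous, with $d_i$ replaced by $d_i-1$, and it agrees with $A$ outside the $i$-th row and column. Set $I'=\fp(A')=\fP(g)$.

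We check that $I'$ is proper. Let $\Delta\in\fp$ be a pfaffian. If it has order $0$, then $\Delta(A')=\Delta(A)\in\fm$. If it has order $1$ and degree different from $1$, then $\Delta(A')$ is a form of nonzero degree. If it has order $1$ and degree $1$, then its class lies in $E$, so its image in $\bar P$ lies in $\fn^2\bar P$. This image is then of the form $\sum q_jw_j$ with $q_j\in(\fn\cap Q)\bar Q$, and again $\Delta(A')\in\fm$.

Lemma~\ref{pencil} now gives the biliaison, the assertions on the Gorenstein property, and the equality $\hgt I'=c=\hgt\fp-e$. It remains to see that $(\fp,A')$ is tight. The pfaffians $\Delta_1,\ldots,\Delta_e$ vanish on $A'$, and they have degree at most $1$ in the new grading. Their Jacobian matrix, with respect to the variables of $Q$ and the $v_j$, is block triangular. Its two diagonal blocks have entries in $Q$ and have full row rank at $A(0)$, hence also at $A'(0)$. So Proposition~\ref{tight} (2) applies.
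\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $V\subseteq\PP^r$ be a nonempty scheme of one of the following kinds:
\begin{enumerate}
\item a ladder pfaffian scheme;
\item the scheme defined by $\fp(A)$, where $\fp$ is the ideal of a skew-symmetric matrix Schubert variety, $A$ is a homogeneous skew-symmetric matrix, and $\hgt\fp(A)=\hgt\fp$;
\item the scheme defined by $I_\sigma(M)$, where $I_\sigma$ is a Schubert determinantal ideal, $M$ is a homogeneous matrix, and $\hgt I_\sigma(M)=\ell(\sigma)$.
\end{enumerate}
Then $V$ is obtained from a linear variety by a finite sequence of elementary biliaisons of height $1$. If $V$ is generically Gorenstein, all of them can be chosen to be G-biliaisons.
\end{thm}

\begin{proof}
By Examples~\ref{exs}, it suffices to prove the statement for a nonempty scheme $V$ defined by the ideal $I$ of a tight pair. This ideal is Cohen-Macaulay, hence saturated. We use induction on $\deg V$, for all $r$ at once.

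A biliaison or a G-biliaison in a linear subspace of $\PP^r$ is also one in $\PP^r$. By Proposition~\ref{tight} (1) we may therefore replace $\PP^r$ by the linear span of $V$, and assume that $I_1=0$. If $I=0$, then $V$ is linear. Otherwise Lemma~\ref{step} shows that $V$ is obtained by an elementary biliaison of height $1$ from a nonempty scheme $V'$ defined by a tight pair. If $V$ is generically Gorenstein, then so is $V'$, and the step is a G-biliaison. By (\ref{degree}) we have $\deg V'<\deg V$, so the induction hypothesis applies to $V'$.
\end{proof}

An elementary G-biliaison is the composite of two Gorenstein links \cite[Theorem 3.5]{Ha}. This gives the following consequence.

\begin{cor}\label{cor}
The following schemes are obtained from a linear variety by ascending elementary G-biliaisons, and hence are glicci:
\begin{enumerate}
\item all reduced schemes as in Theorem~\ref{main}, among them the projective varieties associated to skew-symmetric matrix Schubert varieties;
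\item all schemes of codimension $\binom{n-2t+2}{2}$ defined by the $2t$-pfaffians of a homogeneous $n\times n$ skew-symmetric matrix.
\end{enumerate}
\end{cor}

\begin{proof}
Reduced schemes are generically Gorenstein. The ideal $I_{2t}(X)$ is Gorenstein of height $\binom{n-2t+2}{2}$ by \cite{KL}, so the schemes in (2) are Gorenstein by Lemma~\ref{spec}.
\end{proof}

For minors of a fixed size, Gorla \cite{Go3} needs no hypothesis besides the codimension. By Corollary~\ref{cor} (2), the same is true for pfaffians of a fixed size. For ladders it is not.

\begin{prop}\label{sharp}
There is a zero-dimensional ladder pfaffian scheme $V\subseteq\PP^{34}$ of degree $225$ which is not obtained from any nonempty scheme by an ascending elementary G-biliaison.
\end{prop}

\begin{proof}
Let $H_1$ and $H_2$ be bidiagonal $6\times5$ matrices of linear forms whose maximal minors generate $(z_1,z_2)^5$ and $(z_3,z_4)^5$. Let $U_1$ and $U_2$ be $6\times6$ skew-symmetric matrices whose entries above the diagonal are the thirty variables $z_5,\ldots,z_{34}$. Let $A$ be the direct sum of the two matrices
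$$\begin{pmatrix}U_k&H_k\\-H_k^T&0\end{pmatrix},\qquad k=1,2.$$
Take the ladder with upper corners $(1,6),(1,11),(12,17),(12,22)$, and let $t=(1,5,1,5)$. By (\ref{height}) the ideal $I_{2t}(Y)$ has height $34$. Modulo the entries of $U_k$, the nonzero $10$-pfaffians of the $k$-th summand are the maximal minors of $H_k$, up to sign. So
$$I=I_{2t}(Y)(A)=(z_1,z_2)^5+(z_3,z_4)^5+(z_5,\ldots,z_{34}).$$
This ideal has height $34$ and defines a ladder pfaffian scheme $V$ of degree $15^2$.

Suppose that $I$ is obtained from a proper ideal by an elementary G-biliaison of height $h\geq1$ on $\fw$. After multiplying by a form of degree $h-1$ which is regular modulo $\fw$, we get an injective homomorphism $\tau:I/\fw\to\fm/\fw$ of degree $-1$. It kills $z_5,\ldots,z_{34}$, so these variables lie in $\fw$. We may therefore assume that $R=K[z_0,\ldots,z_4]$ and $\hgt\fw=3$. Since $\fw\subseteq I$ contains no nonzero form of degree $4$, we regard $\tau(\varphi)$ as an element of $R_4$ for every $\varphi\in I_5$.

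First we show that $\tau$ maps $K[z_1,z_2]_5$ to $K[z_1,z_2]_4$. Let $\psi_k=\tau(z_1^kz_2^{5-k})$. Then $z_1\psi_k-z_2\psi_{k+1}\in\fw\subseteq I$ for $0\leq k\leq4$. For $j\leq3$, let $\psi_{k,j}$ be the part of $\psi_k$ of degree $j$ in $z_1,z_2$. The elements of $I_5$ only have parts of degree $0$ and $5$ in these variables. Hence $z_1\psi_{k,j}=z_2\psi_{k+1,j}$ for all $k$, and $z_1^5\psi_{0,j}=z_2^5\psi_{5,j}$. This forces $\psi_{0,j}=0$, and then $\psi_{k,j}=0$ for all $k$, as required. In the same way $\tau$ maps $K[z_3,z_4]_5$ to $K[z_3,z_4]_4$.

Let $y$ be a new variable and set
$$J=(\varphi-y\tau(\varphi)\mid\varphi\in I_5)\subseteq R[y].$$
We claim that $\fw\subseteq J$. A form $p\in\fw$ can be written as $\sum p_k\varphi_k$ with $\varphi_k\in I_5$. Modulo $J$ it equals $yp'$, where $p'=\sum p_k\tau(\varphi_k)$ lies in $\fw$ and has smaller degree. The claim follows by induction on the degree.

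Let $\fr$ be a minimal prime of $\fw$. It does not contain $I$. So $\tau$ induces an injective endomorphism of the module $(R/\fw)_\fr$, which has finite length. This endomorphism is multiplication by a unit $\theta$, and we get
\begin{equation}\label{loc}
R_\fr[y]/JR_\fr[y]=(R/\fw)_\fr[y]/(1-\theta y)\cong(R/\fw)_\fr.
\end{equation}
Notice that $y$ is a unit in this ring.

On the other hand, the substitution $z_j=y\xi_j$ for $1\leq j\leq4$ gives
$$(R[y]/J)[y^{-1}]\cong(\Gamma_1\otimes_K\Gamma_2)[z_0,y,y^{-1}].$$
Here $\Gamma_1$ is the quotient of $K[\xi_1,\xi_2]$ by the polynomials $\varphi-\tau(\varphi)$, for all binary quintics $\varphi$, and $\Gamma_2$ is the analogous quotient of $K[\xi_3,\xi_4]$. Each $\Gamma_k$ has length at most $15$, and its equations vanish to order at least $4$ at the origin. A Gorenstein ideal of height two in a regular local ring is a complete intersection, and two such equations define a scheme of length at least $16$. So neither $\Gamma_k$ is Gorenstein at the origin.

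The minimal primes of $(R[y]/J)[y^{-1}]$ correspond to the pairs $(\eta_1,\eta_2)$ of points of $\Spec\Gamma_1$ and $\Spec\Gamma_2$. By (\ref{loc}), one of them contracts to $\fr$. Since $I\not\subseteq\fr$, this pair is not $(0,0)$, and by symmetry we may assume that $\eta_1\neq0$. Now consider the minimal prime corresponding to $(\eta_1,0)$. Its local ring is a flat local extension of the local ring of $\Gamma_2$ at the origin, so it is not Gorenstein. Its contraction $\fr'\subseteq R$ is the ideal of the plane $\{(z_0,y\eta_1,0,0)\}\subseteq\Aff^5$. Thus $\fr'$ has height $3$ and contains $\fw$, so it is a minimal prime of $\fw$. By (\ref{loc}) applied to $\fr'$, the ring $(R/\fw)_{\fr'}$ is not Gorenstein. This is a contradiction.
\end{proof}

\begin{rmk}
The scheme of Proposition~\ref{sharp} is obtained from a point by ascending elementary biliaisons, by Theorem~\ref{main}, and it is glicci by \cite{So}. What fails is only the existence of a chain of G-biliaisons of positive height starting from a point. We do not know whether such a chain exists if steps of height zero are also allowed. We have also left out symmetric matrices. Their minors can have order two in the entries of a row, so Lemma~\ref{pencil} does not apply to them as it stands.
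\end{rmk}

\begin{thebibliography}{99}

\bibitem{BH} W. Bruns, J. Herzog, \emph{Cohen-Macaulay rings}, Cambridge University Press, 1993.

\bibitem{BV} W. Bruns, U. Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem{Ch} Y. Cherniavsky, On involutions of the symmetric group and congruence B-orbits of anti-symmetric matrices, Internat. J. Algebra Comput. 21 (2011).

\bibitem{DG} E. De Negri, E. Gorla, G-biliaison of ladder Pfaffian varieties, J. Algebra 321 (2009); arXiv:0809.3417.

\bibitem{EE} D. Eisenbud, E. G. Evans, A generalized principal ideal theorem, Nagoya Math. J. 62 (1976).

\bibitem{Fu} W. Fulton, Flags, Schubert polynomials, degeneracy loci, and determinantal formulas, Duke Math. J. 65 (1992).

\bibitem{Go1} E. Gorla, The G-biliaison class of symmetric determinantal schemes, J. Algebra 310 (2007).

\bibitem{Go2} E. Gorla, Mixed ladder determinantal varieties from two-sided ladders, J. Pure Appl. Algebra 211 (2007).

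\bibitem{Go3} E. Gorla, A generalized Gaeta's theorem, Compos. Math. 144 (2008); arXiv:math/0701456.

\bibitem{GMN} E. Gorla, J. Migliore, U. Nagel, Gr\"obner bases via linkage, J. Algebra 384 (2013); arXiv:1008.5314.

\bibitem{Ha} R. Hartshorne, Generalized divisors and biliaison, Illinois J. Math. 51 (2007); arXiv:math/0301162.

\bibitem{HSS} R. Hartshorne, I. Sabadini, E. Schlesinger, Codimension 3 arithmetically Gorenstein subschemes of projective $N$-space, Ann. Inst. Fourier 58 (2008); arXiv:math/0611478.

\bibitem{KR} P. Klein, J. Rajchgot, Geometric vertex decomposition and liaison, Forum Math. Sigma 9 (2021); arXiv:2005.14289.

\bibitem{KL} H. Kleppe, D. Laksov, The algebraic structure and deformation of Pfaffian schemes, J. Algebra 64 (1980).

\bibitem{KMMNP} J. O. Kleppe, J. Migliore, R. M. Mir\'o-Roig, U. Nagel, C. Peterson, \emph{Gorenstein liaison, complete intersection liaison invariants and unobstructedness}, Mem. Amer. Math. Soc. 154 (2001).

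\bibitem{MP} E. Marberg, B. Pawlowski, Gr\"obner geometry for skew-symmetric matrix Schubert varieties, Adv. Math. 405 (2022); arXiv:2010.00653.

\bibitem{MN} J. Migliore, U. Nagel, Minimal links and a result of Gaeta, arXiv:0804.0590.

\bibitem{Ne} E. Neye, A Gr\"obner basis for Schubert patch ideals, arXiv:2111.13778.

\bibitem{So} S. Somasundaram, Gorenstein linkage of ideals and doubly layered filtrations of MCM modules, arXiv:2611.21901.

\bibitem{We} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
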